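\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\babla}{\overline{\nabla}}
\newcommand{\brho}{\boldsymbol{\rho}}
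\newcommand{\Lip}[1]{\|\nabla #1\|_\infty}
\DeclareMathOperator{\AC}{AC}

\title[A short proof of the graph-to-local limit]{A short proof of the
graph-to-local limit for the nonlocal interaction equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Esposito, Heinze and Schlichting proved that gradient flows of an interaction
energy on localising graphs converge to a Wasserstein gradient flow with a
tensor mobility. We give a short proof of their theorem under the same
hypotheses. After a change of variables, the graph dynamics and the Euclidean
dynamics are governed by a single form, which is continuous in the edge length
$\eps$ up to and including $\eps=0$. The theorem follows from this continuity,
the Cauchy--Schwarz inequality and the Arzel\`a--Ascoli theorem. No flux is
reconstructed and no lower semicontinuity estimate is needed.
\end{abstract}

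\keywords{upwind transport on graphs, nonlocal interaction, tensor mobility,
curves of maximal slope, local limit}
\subjclass[2020]{35R02, 35A15, 35R06}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the passage from aggregation dynamics on a graph with short
edges to a partial differential equation in the ambient space. The graph model
is due to Esposito, Patacchini, Schlichting and Slep\v{c}ev~\cite{EPSS}.
Vertices are described by a measure $\mu=\widetilde\mu\dd x$ on $\Rd$, and edges
by a symmetric weight. Given a connectivity function $\vartheta$, we consider the
weights
\begin{equation}\label{eq:eta}
 \eta^\eps(x,y)=\frac1{\eps^{d+2}}\,
 \vartheta\Bigl(\frac{x+y}2,\frac{x-y}\eps\Bigr),\qquad \eps>0 .
\end{equation}
A probability measure $\rho$ creates, through a symmetric kernel $K$, the
potential $V_\rho=\int K(\cdot,z)\dd\rho(z)$, and mass jumps along the edges on
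which this potential decreases. With $\babla f(x,y)=f(y)-f(x)$, the weak form of
the evolution is
\begin{equation}\label{eq:graph}\tag{$\mathsf{NL^2IE}_\eps$}
 \frac{\mathrm d}{\mathrm dt}\int\varphi\dd\rho_t
 =\iint(-\babla V_{\rho_t})_+\,\babla\varphi\;\eta^\eps\dd\mu(y)\dd\rho_t(x).
\end{equation}
It is the gradient flow of $\calE(\rho)=\frac12\int V_\rho\dd\rho$ for a
non-symmetric transport distance $\calT_\eps$.

Esposito, Heinze and Schlichting~\cite{EHS} proved that, as $\eps\to0$, these
gradient flows converge to a gradient flow of $\calE$ for a weighted Wasserstein
distance $W_\bbT$. The limiting equation is
\begin{equation}\label{eq:local}\tag{$\mathsf{NLIE}_\bbT$}
 \partial_t\rho_t=\operatorname{div}(\rho_t\,\bbT\nabla V_{\rho_t}),
\end{equation}
with the tensor
\begin{equation}\label{eq:tensor}
 \bbT(x)=\frac12\,\widetilde\mu(x)\int w\otimes w\;\vartheta(x,w)\dd w .
\end{equation}
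In their theorem, a gradient flow is a zero of the De Giorgi functional, both in
the hypothesis and in the conclusion. Our aim is a simpler proof of this
statement.

The proof has two parts. First, substitute $y=x+\eps w$ in~\eqref{eq:graph}. All
powers of $\eps$ cancel, and the right-hand side becomes an expression
$Q_\eps(\rho_t;-V_{\rho_t},\varphi)$ that still makes sense at $\eps=0$. By
dominated convergence, $Q$ is jointly continuous in all four of its arguments.
At $\eps=0$, the reflection $w\mapsto-w$ removes the positive part and leaves
the tensor~\eqref{eq:tensor}. We can therefore pass to the limit in the weak
formulation itself.

Second, we have to go from the De Giorgi functional to the weak formulation and
back. We do this from the definition of the distances, with one chain-rule
inequality that holds for all $\eps\ge0$. It is applied to the energy perturbed
by a linear functional, and the first-order term in the perturbation is the weak
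formulation. The only approximation in the whole argument is that of a Lipschitz
test function by compactly supported ones.

\subsection{Relation to the literature}

The theorem and its setting are those of~\cite{EHS}, and a formal derivation of
the limit had been given in~\cite[Section~3.5]{EPSS}. The proof in~\cite{EHS}
follows the scheme of Sandier and Serfaty~\cite{SS}. It builds local fluxes from
nonlocal ones and proves their compactness (Section~3.1 there). It symmetrises
the upwind form by mollifying $\rho$ at an intermediate scale (Section~3.2). It
then proves lower limits for the metric derivatives and for the slopes
(Section~4.1), and a chain rule by regularisation in space and time
(Appendix~A). The extension to several species in~\cite{EHPS} takes the same
route, and we know of no other proof. A related variational argument for the
upwind scheme on Cartesian grids is given in~\cite[Section~6]{HST}.

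We avoid all of these steps, but several of our ingredients have precedents. On
nonlocal gradients, the form $\widetilde l^\eps_\rho$ of~\cite{EHS} is our
$Q_\eps$. Its convergence for fixed $C^2_c$ functions is
\cite[Theorem~3.9]{EHS}, and both the rescaling of the edge variable and the
splitting $a_+=\frac12(a+|a|)$ occur in that proof. There the odd part is removed
by exchanging $x$ and $y$, which calls for a regular $\rho$. Here it is removed
at fixed $x$, so that $\rho$ plays no role.

For fixed $\eps>0$, the one-sided Cauchy--Schwarz inequality, the comparison of
$\calT_\eps$ with $W_1$, and the equivalence of gradient flows and weak solutions
are in~\cite[Lemma~3.7, Proposition~2.21, Theorem~3.9]{EPSS}. The local
equivalence is \cite[Theorem~4.5]{EHS}. We reprove what we need of these
results. Identifying a derivative by perturbing the function in an upper
gradient inequality is the method of ``horizontal and vertical derivatives''
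from metric geometry; see \cite[Theorem~3.10]{Gigli} and~\cite{AGS14}. Finally,
convergence by compactness and consistency of a weak formulation goes back to
Lax and Wendroff~\cite{LW}; see~\cite{JV} for an upwind scheme for the
one-dimensional aggregation equation.

The paper~\cite{EHS} also contains existence results and a lower limit for the
action along arbitrary curves (EDP convergence). These are separate from its
main theorem, and we neither use nor reprove them.

\subsection{Structure of the note}

Section~\ref{sec:prelim} contains the assumptions, the definitions and the
theorem. In Section~\ref{sec:link} we study the form $Q_\eps$ and relate it to
the distances. Section~\ref{sec:limit} contains the chain-rule inequality and
the passage to the limit.

\subsection{Notation}

\begin{itemize}
\item $a_\pm=\max\{\pm a,0\}$, and $B_R$ is the closed ball of radius $R$ about
the origin.
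\item $\calP$ is the set of Borel probability measures on $\Rd$, and $\calP_2$
is the subset on which $M_2(\rho)=\int|x|^2\dd\rho$ is finite. Narrow
convergence is written $\rho_n\rightharpoonup\rho$.
\item $\calX$ is the space of $f\in C^1(\Rd)$ with bounded gradient. We say that
$f_n\to f$ \emph{in $\calX$} if $\sup_n\Lip{f_n}<\infty$ and
$\nabla f_n\to\nabla f$ locally uniformly.
\item $W_1$ is the $1$-Wasserstein distance. By Kantorovich--Rubinstein duality
and mollification,
\[
 W_1(\varrho,\varrho')=\sup\Bigl\{\int f\dd(\varrho'-\varrho):
 f\in\calX,\ \Lip f\le1\Bigr\}\qquad(\varrho,\varrho'\in\calP_2).
\]
Convergence in $W_1$ implies narrow convergence, and the sets $\{M_2\le M\}$ are
$W_1$-compact \cite[Proposition~7.1.5]{AGS}.
\end{itemize}

\section{Preliminaries on the gradient structures, and main result}
\label{sec:prelim}

The assumptions and definitions in this section are those
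of~\cite[Section~2]{EHS}.

\subsection{Graph}

The density $\widetilde\mu$ and the Borel function
$\vartheta:\Rd\times(\Rd\setminus\{0\})\to[0,\infty)$ satisfy the following, with
positive constants $c_\mu,C_\mu,R,C_\vartheta,c_\vartheta$ and a modulus of
continuity $\omega_\vartheta$.
\begin{itemize}
\item[($\mu_1$)] $\widetilde\mu$ is uniformly continuous.
\item[($\mu_2$)] $c_\mu\le\widetilde\mu\le C_\mu$.
\item[($\vartheta_1$)] Each $\vartheta(z,\cdot)$ is even, and is continuous on
the set where it is positive.
\item[($\vartheta_2$)]
$|\vartheta(z,w)-\vartheta(\bar z,w)|\le\omega_\vartheta(|z-\bar z|)$.
\item[($\vartheta_3$)] $\vartheta(z,w)=0$ for $|w|>R$.
\item[($\vartheta_4$)] $|w|^2\vartheta(z,w)\le C_\vartheta$.
\item[($\vartheta_5$)] $|w|^2\vartheta(z,w)\to0$ as $w\to0$, uniformly in $z$.
\item[($\vartheta_6$)] $\int|w\cdot\xi|^2\vartheta(z,w)\dd w\ge c_\vartheta|\xi|^2$
for all $z,\xi\in\Rd$.
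\end{itemize}
The weight~\eqref{eq:eta} is symmetric, and the set of edges is
$G^\eps=\{(x,y):x\ne y,\ \eta^\eps(x,y)>0\}$. We put
$\Lambda=C_\mu C_\vartheta|B_R|$, so that
$\int|x-y|^2\eta^\eps(x,y)\dd\mu(y)\le\Lambda$ for all $x$ and $\eps$. The
tensor~\eqref{eq:tensor} is symmetric, bounded, continuous by dominated
convergence, and uniformly elliptic by ($\mu_2$) and ($\vartheta_6$).

\subsection{Interaction energy}

The kernel $K:\Rd\times\Rd\to\R$ satisfies the following.
\begin{itemize}
\item[(K1)] $K\in C^1(\Rd\times\Rd)$.
\item[(K2)] $K(x,y)=K(y,x)$.
\item[(K3)] $|K(p)-K(q)|\le L\max\{|p-q|,|p-q|^2\}$ for $p,q\in\Rd\times\Rd$.
\item[(K4)] $|\nabla K(x,y)|\le C_K(1+|x|+|y|)$.
\end{itemize}
Letting $q\to p$ in (K3) gives $|\nabla K|\le L$. Hence, for $\rho\in\calP_2$,
\[
 V_\rho\in\calX,\qquad \nabla V_\rho=\int\nabla_1K(\cdot,z)\dd\rho(z),
 \qquad\Lip{V_\rho}\le L .
\]
The energy $\calE(\rho)=\frac12\iint K\dd\rho\dd\rho$ is quadratic and $K$ is
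symmetric, so
\begin{equation}\label{eq:midpoint}
 \calE(\varrho')-\calE(\varrho)
 =\int\tfrac12(V_\varrho+V_{\varrho'})\dd(\varrho'-\varrho)
 \qquad(\varrho,\varrho'\in\calP_2).
\end{equation}
In particular, $\calE$ is $L$-Lipschitz for $W_1$.

\subsection{The structure on the graph}

Fix $\eps>0$. A flux is a signed Radon measure $j=j^+-j^-$ on $G^\eps$. Let
$\rho\in\calP$. If the Jordan parts have the form $j^+=a\,\rho\otimes\mu$ and
$j^-=b\,\mu\otimes\rho$, the \emph{action} is
\[
 \calA_\eps(\rho,j)=\frac12\iint_{G^\eps}a^2\eta^\eps\dd(\rho\otimes\mu)
 +\frac12\iint_{G^\eps}b^2\eta^\eps\dd(\mu\otimes\rho),
\]
and otherwise $\calA_\eps(\rho,j)=\infty$. The pairing with test functions and
the \emph{squared slope} of $\calE$ are
\[
 \langle\varphi,j\rangle_\eps=\frac12\iint_{G^\eps}\babla\varphi\,\eta^\eps\dd j,
 \qquad
 \calD_\eps(\rho)=\iint_{G^\eps}(\babla V_\rho)_-^2\,\eta^\eps\dd(\rho\otimes\mu).
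\]
By Cauchy--Schwarz, the pairing converges absolutely when the action is finite,
and it is bounded by $\Lip\varphi\,(\Lambda\calA_\eps(\rho,j))^{1/2}$.

\begin{definition}[Distance]\label{def:dist}
A \emph{path} from $\varrho$ to $\varrho'$ is a narrowly continuous curve
$(\sigma_t)_{t\in[0,1]}$ in $\calP$ with $\sigma_0=\varrho$ and
$\sigma_1=\varrho'$, together with a Borel family of fluxes $(j_t)$, such that
$\ell^2\coloneqq\int_0^1\calA_\eps(\sigma_r,j_r)\dd r<\infty$ and
\begin{equation}\label{eq:CE}
 \int\varphi\dd(\sigma_t-\sigma_0)=\int_0^t\langle\varphi,j_r\rangle_\eps\dd r
 \qquad\text{for all }\varphi\in C_c^\infty(\Rd),\ t\in[0,1].
\end{equation}
We call $\ell$ the \emph{cost} of the path. For $\varrho,\varrho'\in\calP_2$, let
$\sfd_\eps(\varrho,\varrho')\in[0,\infty]$ be the infimum of these costs.
\end{definition}

Condition~\eqref{eq:CE} is equivalent to the continuity equation in the sense of
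distributions, because products $\zeta(t)\varphi(x)$ span a $C^1$-dense set of
test functions. Thus $\sfd_\eps$ is the quasi-metric $\calT_\eps$.

\begin{definition}[De Giorgi functional]\label{def:DG}
A curve $\brho=(\rho_t)_{t\in[0,T]}$ in $\calP_2$ belongs to $\AC^2(\sfd_\eps)$ if
there is $u\in L^2(0,T)$ with $\sfd_\eps(\rho_s,\rho_t)\le\int_s^tu$ for all
$s\le t$. For such a curve, set
\begin{gather*}
 |\rho_t'|_\eps=\lim_{h\downarrow0}\frac{\sfd_\eps(\rho_t,\rho_{t+h})}h,\\
 \calG_\eps(\brho)=\calE(\rho_T)-\calE(\rho_0)
 +\frac12\int_0^T\bigl(\calD_\eps(\rho_t)+|\rho_t'|_\eps^2\bigr)\dd t .
\end{gather*}
A \emph{gradient flow} is a curve $\brho\in\AC^2(\sfd_\eps)$ with
$\calG_\eps(\brho)=0$.
\end{definition}

The limit exists for a.e.\ $t$ and defines an element of $L^2(0,T)$; see
\cite[Theorem~1.1.2]{AGS} and, for non-symmetric distances,
\cite[Proposition~2.2]{RMS}.

\subsection{The limiting local structure}

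We give the local objects the index $\eps=0$. A flux is now an $\Rd$-valued
measure $j$ on $\Rd$. Put
\[
 \calA_0(\rho,j)=\int v\cdot\bbT^{-1}v\dd\rho\quad\text{if }j=v\rho,
 \qquad \calA_0(\rho,j)=\infty\quad\text{if }j\not\ll\rho,
\]
and
\[
 \langle\varphi,j\rangle_0=\int\nabla\varphi\cdot\mathrm dj,\qquad
 \calD_0(\rho)=\int\nabla V_\rho\cdot\bbT\nabla V_\rho\dd\rho .
\]
Definitions~\ref{def:dist} and~\ref{def:DG} then apply with $\eps=0$. The
distance $\sfd_0$ is $W_\bbT$, the $2$-Wasserstein distance for the Riemannian
metric $\bbT^{-1}$, written in Benamou--Brenier form; see \cite{Lisini} and
\cite[Section~2.5]{EHS}. The functional $\calG_0$ is the one called $\calG_\bbT$
in~\cite{EHS}.

\subsection{Main result}

\begin{theorem}[Graph-to-local limit, \cite{EHS}]\label{thm:main}
Assume \textup{($\mu_1$)--($\mu_2$)}, \textup{($\vartheta_1$)--($\vartheta_6$)}
and \textup{(K1)--(K4)}. For each $\eps>0$, let $\brho^\eps\in\AC^2(\calT_\eps)$
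satisfy $\calG_\eps(\brho^\eps)=0$, and suppose that
$\sup_{\eps>0}M_2(\rho_0^\eps)<\infty$. Then every sequence $\eps_n\to0$ has a
subsequence, not relabelled, for which there is $\brho\in\AC^2(W_\bbT)$ with
\[
 \sup_{t\in[0,T]}W_1(\rho_t^{\eps_n},\rho_t)\to0
 \qquad\text{and}\qquad \calG_0(\brho)=0 .
\]
In particular, $\rho_t^{\eps_n}\rightharpoonup\rho_t$ for every $t\in[0,T]$.
Moreover, $\brho$ is a weak solution of~\eqref{eq:local}.
\end{theorem}

\begin{remark}
The statement in~\cite[Section~2.6]{EHS} leaves the subsequence implicit, and its
proof extracts one. This cannot be avoided: for $K=0$ every constant curve is a
gradient flow, and the initial data need not converge. If
$\rho_0^\eps\rightharpoonup\varrho_0$ and~\eqref{eq:local} has at most one weak
solution starting from $\varrho_0$, then the theorem gives convergence of the
whole family. Our proof does not use (K4), ($\vartheta_5$), or the continuity
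in~($\vartheta_1$).
\end{remark}

\section{One form for the graph and the local structure}\label{sec:link}

\subsection{The rescaled form and the limiting tensor}

For $\eps\ge0$ and $f\in\calX$, set
\[
 \delta_\eps f(x,w)=\int_0^1\nabla f(x+r\eps w)\cdot w\dd r,\qquad
 k_\eps(x,w)=\widetilde\mu(x+\eps w)\,\vartheta\bigl(x+\tfrac\eps2w,w\bigr).
\]
For $\rho\in\calP$ and $f,g\in\calX$, define
\[
 Q_\eps(\rho;f,g)=\iint(\delta_\eps f)_+\,\delta_\eps g\;k_\eps\dd w\dd\rho(x),
 \qquad Q_\eps(\rho;f)=Q_\eps(\rho;f,f)\ge0 .
\]
The form is linear in $g$. The assumptions give
\begin{equation}\label{eq:dom}
 |\delta_\eps f|\le\Lip f\,|w|,\qquad
 |w|^2k_\eps(x,w)\le C_\mu C_\vartheta\mathbf 1_{B_R}(w),
\end{equation}
and therefore
\begin{equation}\label{eq:bound}
 |Q_\eps(\rho;f,g)|\le\Lambda\Lip f\Lip g .
\end{equation}

\begin{lemma}[Identification]\label{lem:ident}
We have
\begin{align*}
 Q_\eps(\rho;f,g)&=\iint_{G^\eps}(\babla f)_+\babla g\;\eta^\eps\dd(\rho\otimes\mu)
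 \qquad(\eps>0),\\
 Q_0(\rho;f,g)&=\int\nabla f\cdot\bbT\nabla g\dd\rho .
\end{align*}
In particular, $\calD_\eps(\rho)=Q_\eps(\rho;-V_\rho)$ for all $\eps\ge0$ and
$\rho\in\calP_2$.
\end{lemma}

\begin{proof}
For $\eps>0$, substitute $y=x+\eps w$. Then $\babla f=\eps\,\delta_\eps f$, and
$\eta^\eps\dd\mu(y)=\eps^{-2}k_\eps\dd w$ because $\vartheta(z,\cdot)$ is even.

For $\eps=0$, put $a=\nabla f(x)\cdot w$ and $b=\nabla g(x)\cdot w$, and write
$a_+b=\frac12ab+\frac12|a|b$. The last term is odd in $w$, while $k_0(x,\cdot)$
is even, so it integrates to zero. The integral of $\frac12ab\,k_0$ in $w$ is
$\nabla f(x)\cdot\bbT(x)\nabla g(x)$.
\end{proof}

\begin{lemma}[Continuity]\label{lem:cont}
Let $\eps_n\to\eps$ in $[0,\infty)$, let $\rho_n\rightharpoonup\rho$ in $\calP$,
and let $f_n\to f$ and $g_n\to g$ in $\calX$. Then
\[
 Q_{\eps_n}(\rho_n;f_n,g_n)\to Q_\eps(\rho;f,g).
\]
If $\rho_n,\rho\in\calP_2$, then also $V_{\rho_n}\to V_\rho$ in $\calX$.
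\end{lemma}

\begin{proof}
We use a standard fact. If $h_n$ are uniformly bounded Borel functions and
$h_n(x_n)\to h(x)$ whenever $x_n\to x$, then $h$ is continuous and $h_n\to h$
locally uniformly. By tightness, it follows that
$\int h_n\dd\rho_n\to\int h\dd\rho$.

Let $x_n\to x$. For each $w\ne0$ we have
$\delta_{\eps_n}f_n(x_n,w)\to\delta_\eps f(x,w)$, and likewise for $g_n$. Also
$k_{\eps_n}(x_n,w)\to k_\eps(x,w)$, by ($\mu_1$) and ($\vartheta_2$).
By~\eqref{eq:dom} and dominated convergence, the fact applies to
\[
 h_n(x)=\int(\delta_{\eps_n}f_n)_+\,\delta_{\eps_n}g_n\;k_{\eps_n}\dd w ,
\]
which proves the first claim. Applied to $z\mapsto\nabla_1K(x_n,z)$, it gives
$\nabla V_{\rho_n}(x_n)\to\nabla V_\rho(x)$. Since $\Lip{V_{\rho_n}}\le L$, this
proves the second claim.
\end{proof}

\subsection{The form and the distance}

\begin{lemma}[Increments of linear functionals]\label{lem:incr}
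Let $\eps\ge0$ and $\varrho,\varrho',\varrho_n\in\calP_2$.
\begin{enumerate}
\item[(i)] $W_1(\varrho,\varrho')\le\sqrt\Lambda\,\sfd_\eps(\varrho,\varrho')$.
\item[(ii)] If $\sfd_\eps(\varrho,\varrho_n)\to0$ and $f_n\to f$ in $\calX$, then
\[
 \int f_n\dd(\varrho_n-\varrho)\le
 \sfd_\eps(\varrho,\varrho_n)\bigl(Q_\eps(\varrho;f)^{1/2}+o(1)\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty(\Rd)$ and a pair $(\sigma,j)$ of finite action, we
claim that
\[
 \langle\varphi,j\rangle_\eps\le
 \calA_\eps(\sigma,j)^{1/2}\,Q_\eps(\sigma;\varphi)^{1/2}.
\]
For $\eps=0$ this is the Cauchy--Schwarz inequality. For $\eps>0$, with $a,b$ as
in the definition of the action,
\[
 \langle\varphi,j\rangle_\eps\le
 \frac12\iint(\babla\varphi)_+\,a\,\eta^\eps\dd(\sigma\otimes\mu)
 +\frac12\iint(\babla\varphi)_-\,b\,\eta^\eps\dd(\mu\otimes\sigma).
\]
The claim again follows from Cauchy--Schwarz, because exchanging $x$ and $y$
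gives
\[
 \iint(\babla\varphi)_-^2\,\eta^\eps\dd(\mu\otimes\sigma)
 =\iint(\babla\varphi)_+^2\,\eta^\eps\dd(\sigma\otimes\mu)
 =Q_\eps(\sigma;\varphi).
\]
Hence a path from $\varrho$ to $\varrho'$ of cost $\ell$ satisfies, for all
$t\in[0,1]$ and $\varphi\in C_c^\infty(\Rd)$,
\begin{equation}\label{eq:path}
 \int\varphi\dd(\sigma_t-\varrho)\le
 \ell\Bigl(\int_0^1Q_\eps(\sigma_r;\varphi)\dd r\Bigr)^{1/2}
 \le\ell\sqrt\Lambda\,\Lip\varphi .
\end{equation}

At $t=1$, this extends to every $\varphi\in\calX$. Indeed, take
$\chi\in C_c^\infty(\Rd)$ equal to $1$ near the origin, and let $\varphi_k$ be the
mollification of $\chi(\cdot/k)\varphi$ at scale $1/k$. Since $\varphi$ grows at
most linearly, $\varphi_k\to\varphi$ both pointwise and in $\calX$, with
$|\varphi_k(x)|\le C(1+|x|)$. Now use dominated convergence, together with
$\varrho,\varrho'\in\calP_2$ on the left and Lemma~\ref{lem:cont}
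and~\eqref{eq:bound} on the right. Taking the supremum over $\Lip\varphi\le1$ and
the infimum over paths proves~(i).

For (ii), we may discard the indices with $\sfd_\eps(\varrho,\varrho_n)=0$, since
then $\varrho_n=\varrho$ by~(i). Choose paths $\sigma^n$ from $\varrho$ to
$\varrho_n$ of cost $\ell_n\le(1+\frac1n)\,\sfd_\eps(\varrho,\varrho_n)$. As
$\ell_n\to0$, estimate~\eqref{eq:path} for $\pm\varphi\in C_c^\infty(\Rd)$ shows
that $\sigma_r^n\to\varrho$ in distributions for every $r$. These are all
probability measures, so the convergence is narrow. By Lemma~\ref{lem:cont}
and~\eqref{eq:bound},
\[
 \int_0^1Q_\eps(\sigma_r^n;f_n)\dd r\to Q_\eps(\varrho;f).
\]
Now apply~\eqref{eq:path} with $t=1$ and $\varphi=f_n$.
\end{proof}

\section{The limit for curves of maximal slope}\label{sec:limit}

\subsection{Chain-rule inequality and weak solutions}

Along a curve $\brho$ we write $V_t=V_{\rho_t}$ and $e(t)=\calE(\rho_t)$.

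\begin{proposition}[Perturbed chain-rule inequality]\label{prop:chain}
Let $\eps\ge0$, $\brho\in\AC^2(\sfd_\eps)$ and $\varphi\in\calX$, and put
$m(t)=\int\varphi\dd\rho_t$. Then $e$ and $m$ are absolutely continuous. For
a.e.\ $t$, the inequality
\begin{equation}\label{eq:chain}
 \lambda m'(t)-e'(t)\le\tfrac12|\rho_t'|_\eps^2
 +\tfrac12Q_\eps(\rho_t;\lambda\varphi-V_t)
\end{equation}
holds for all $\lambda\in\R$. In particular, $\calG_\eps(\brho)\ge0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:incr}(i), the curve is absolutely continuous for $W_1$. Hence
$m$ is absolutely continuous, and so is $e$ by~\eqref{eq:midpoint}. Fix a time
$t<T$ at which $e'$, $m'$ and $|\rho_t'|_\eps$ exist. As $h\downarrow0$,
Lemma~\ref{lem:cont} gives
\[
 f_h\coloneqq\lambda\varphi-\tfrac12(V_t+V_{t+h})\to\lambda\varphi-V_t
 \quad\text{in }\calX .
\]
By~\eqref{eq:midpoint} and Lemma~\ref{lem:incr}(ii),
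\begin{align*}
 (\lambda m-e)(t+h)-(\lambda m-e)(t)&=\int f_h\dd(\rho_{t+h}-\rho_t)\\
 &\le\sfd_\eps(\rho_t,\rho_{t+h})
 \bigl(Q_\eps(\rho_t;\lambda\varphi-V_t)^{1/2}+o(1)\bigr).
\end{align*}
Divide by $h$, let $h\downarrow0$, and use Young's inequality to
get~\eqref{eq:chain}. Integrating the case $\lambda=0$ gives
$\calG_\eps(\brho)\ge0$.
\end{proof}

For $\eps\ge0$, consider the identity
\begin{equation}\label{eq:weak}
 \int\varphi\dd(\rho_t-\rho_s)=\int_s^tQ_\eps(\rho_r;-V_r,\varphi)\dd r
 \qquad(\varphi\in\calX,\ 0\le s\le t\le T).
\end{equation}
By Lemma~\ref{lem:ident}, this is the weak form of~\eqref{eq:graph} if $\eps>0$,
and of~\eqref{eq:local} if $\eps=0$.

\begin{proposition}[Gradient flows and weak solutions]\label{prop:weak}\leavevmode
\begin{enumerate}
\item[(i)] If $\eps\ge0$, $\brho\in\AC^2(\sfd_\eps)$ and $\calG_\eps(\brho)=0$,
then~\eqref{eq:weak} holds.
\item[(ii)] If a narrowly continuous curve $\brho$ in $\calP_2$
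satisfies~\eqref{eq:weak} with $\eps=0$, then $\brho\in\AC^2(\sfd_0)$ and
$\calG_0(\brho)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Fix $\varphi\in\calX$. Since $\calG_\eps(\brho)=0$,
inequality~\eqref{eq:chain} with $\lambda=0$ is an equality for a.e.\ $t$. The
elementary inequality $(a+b)_+^2\le(a_++b)^2$ and~\eqref{eq:dom} give
\[
 Q_\eps(\rho_t;\lambda\varphi-V_t)\le Q_\eps(\rho_t;-V_t)
 +2\lambda\,Q_\eps(\rho_t;-V_t,\varphi)+\lambda^2\Lambda\Lip\varphi^2 .
\]
Insert this in~\eqref{eq:chain} and subtract the equality for $\lambda=0$. For
a.e.\ $t$, we obtain
\[
 \lambda\bigl(m'(t)-Q_\eps(\rho_t;-V_t,\varphi)\bigr)
 \le\tfrac12\lambda^2\Lambda\Lip\varphi^2\qquad\text{for all }\lambda\in\R .
\]
Letting $\lambda\to0$ from both sides shows that
$m'(t)=Q_\eps(\rho_t;-V_t,\varphi)$. Integrating gives~\eqref{eq:weak}.

(ii) By~\eqref{eq:weak}, the curve solves the continuity equation with the flux
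$j_r=-\bbT\nabla V_r\,\rho_r$, whose action is
$\calA_0(\rho_r,j_r)=\calD_0(\rho_r)\le\Lambda L^2$. Rescaling $[s,t]$ to $[0,1]$
gives a path from $\rho_s$ to $\rho_t$, so
\[
 \sfd_0(\rho_s,\rho_t)^2\le(t-s)\int_s^t\calD_0(\rho_r)\dd r .
\]
Thus $\brho\in\AC^2(\sfd_0)$ and $|\rho_t'|_0^2\le\calD_0(\rho_t)$ for a.e.\ $t$.
Next, use~\eqref{eq:midpoint}, and~\eqref{eq:weak} with
$\varphi=\frac12(V_s+V_t)$. By Lemma~\ref{lem:cont}, as $t\downarrow s$,
\[
 \frac{e(t)-e(s)}{t-s}
 =\frac1{t-s}\int_s^tQ_0\bigl(\rho_r;-V_r,\tfrac12(V_s+V_t)\bigr)\dd r
 \to-\calD_0(\rho_s).
\]
By Proposition~\ref{prop:chain}, $e$ is absolutely continuous and
\[
 0\le\calG_0(\brho)
 =\frac12\int_0^T\bigl(|\rho_t'|_0^2-\calD_0(\rho_t)\bigr)\dd t\le0 .\qedhere
\]
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps\le1$. By Proposition~\ref{prop:weak}(i), each
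$\brho^\eps$ satisfies~\eqref{eq:weak}.

\smallskip
\noindent\textbf{Step 1: Compactness.}
From~\eqref{eq:weak} and~\eqref{eq:bound},
\[
 W_1(\rho_s^\eps,\rho_t^\eps)\le\Lambda L\,|t-s| .
\]
To bound the second moments, let $\psi_k(x)=\bigl((1+|x|^2)^{-1}+k^{-1}\bigr)^{-1}$,
which increases to $1+|x|^2$ as $k\to\infty$. Differentiation gives
$|\nabla\psi_k|\le\psi_k\le k$. So $\psi_k\in\calX$ and $\log\psi_k$ is
$1$-Lipschitz, whence $|\delta_\eps\psi_k(x,w)|\le\mathrm e^R\psi_k(x)|w|$ for
$|w|\le R$. With~\eqref{eq:dom}, this gives
\[
 |Q_\eps(\rho;-V_\rho,\psi_k)|\le\Lambda L\,\mathrm e^R\int\psi_k\dd\rho
 \qquad(\rho\in\calP_2).
\]
Apply Gronwall's lemma to~\eqref{eq:weak} with $\varphi=\psi_k$, and let
$k\to\infty$:
\[
 1+M_2(\rho_t^\eps)\le\exp(\Lambda L\,\mathrm e^RT)\bigl(1+M_2(\rho_0^\eps)\bigr).
\]
The curves are therefore equi-Lipschitz and take values in a single
$W_1$-compact set $\{M_2\le M\}$. By the Arzel\`a--Ascoli theorem, a subsequence
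of $\brho^{\eps_n}$ converges in $W_1$, uniformly in time, to a continuous curve
$\brho$ in that set.

\smallskip
\noindent\textbf{Step 2: Conclusion.}
Fix $\varphi\in\calX$. For every $r\in[0,T]$, Lemma~\ref{lem:cont} gives
\[
 Q_{\eps_n}\bigl(\rho_r^{\eps_n};-V_{\rho_r^{\eps_n}},\varphi\bigr)
 \to Q_0(\rho_r;-V_{\rho_r},\varphi),
\]
and these quantities are bounded by $\Lambda L\Lip\varphi$. So the right-hand
side of~\eqref{eq:weak} passes to the limit by dominated convergence. The
left-hand side does so by convergence in $W_1$. Hence $\brho$
satisfies~\eqref{eq:weak} with $\eps=0$, that is, it is a weak solution
of~\eqref{eq:local}. By Proposition~\ref{prop:weak}(ii),
$\brho\in\AC^2(W_\bbT)$ and $\calG_0(\brho)=0$.
\end{proof}

\begin{remark}
By~\eqref{eq:midpoint} and Lemma~\ref{lem:cont}, the energies
$\calE(\rho_t^{\eps_n})$ and the squared slopes
$\calD_{\eps_n}(\rho_t^{\eps_n})$ converge to $\calE(\rho_t)$ and
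$\calD_0(\rho_t)$ at every time. The proof of Proposition~\ref{prop:weak}(ii)
also shows that $-e'(t)=\calD_0(\rho_t)=|\rho_t'|_0^2$ for a.e.\ $t$. The energy
of the limit is thus non-increasing, and De Giorgi's identity holds on every
subinterval of $[0,T]$.
\end{remark}

\end{document}
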